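# Several weighted fingers in binary search trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The weighted dynamic finger theorem of Iacono and Langerman compares the online binary search tree GreedyASS with a static tree that is searched from one moving finger. Here the comparison is extended to $k$ fingers. For any positive weights $w_1,\dots,w_n$ and any initial tree, GreedyASS executes $m\ge k\ge 2$ searches $s_1,\dots,s_m$ in time

$$2^{O(\alpha(n))}\left(n+m\log k+\sum_{i=2}^m\ \min_{f\in F_{i-1}}\log\frac{\sum_{\min(f,s_i)\le x\le\max(f,s_i)}w_x}{\min(w_f,w_{s_i})}\right).$$

Here $F_{i-1}$ is the set of finger positions before the $i$th search, chosen offline, and $\alpha$ is the inverse Ackermann function. The number of fingers appears only in the additive term $m\log k$, which is necessary. Even for two fingers, the best previous guarantee for GreedyASS lost a factor of $\log\log n$. The proof transcribes the execution into Davenport–Schinzel sequences of order four.

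## 1 Introduction

A search is often easy because it falls near an earlier one. That earlier search need not be the latest, as when several scans are interleaved, and the right notion of nearness need not be known in advance. This paper shows that one simple binary search tree (BST) algorithm adapts to both at once, almost perfectly.

**BST model.** A BST holds the items $[1..n]$ and executes a sequence of searches $S=s_1,\dots,s_m$. Each search starts with a pointer at the root and must bring it to the requested item. Pointer moves and rotations cost one unit each. The least cost of executing $S$, with all of $S$ known beforehand, is $\mathrm{OPT}(S)$.

**Dynamic optimality conjecture.** Sleator and Tarjan [22] asked for an online BST of cost $O(\mathrm{OPT}(S))$ on long sequences. The main candidates are Splay trees [22] and the greedy algorithm of Lucas [18] and Munro [19], whose online form [9] we call GreedyASS. Tango trees [10] are $O(\log\log n)$-competitive, and no better ratio is known. Recently Splay trees were shown to come within an $O((\log\log\log n)^2)$ factor of this ratio [7]. For GreedyASS, a ratio of $2^{O(\sqrt{\log\log n})}$ [14] was improved to $O(\log\log n)$ by Lewenstein [17].

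**Bounds.** Stronger guarantees are known against restricted competitors. Splay trees have the dynamic finger bound [8]. Iacono and Langerman [16] proved that GreedyASS matches, up to a constant, any static tree in which each search starts where the previous one ended. This *lazy finger* bound is equivalent to the weighted dynamic finger bound [2].

The unified bound [15] lets a search start from any earlier one, with a charge for its age, but it uses no weights. Cao, Qi and Wang [3] have just attained it with a purpose-built BST. For GreedyASS it is open.

**Several fingers.** The first problem left open in [16] is to give the static tree more than one finger. Chalermsook, Goswami, Kozma, Mehlhorn and Saranurak [5] showed that one extra finger can save a factor of $\Theta(\log n)$, and that an offline BST can simulate $k$ fingers with a factor $O(\log k)$ of overhead. They also built an online BST, from $k$-server algorithms and multiplicative weights, whose overhead on sufficiently long sequences depends only on $k$. For GreedyASS, the best bound we know of comes from combining their simulation with [17]. It loses a factor $O(\log k\log\log n)$.

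We allow fingers to be copied and dropped for free. A *$k$-finger strategy* is a sequence $F_1,\dots,F_m$ of sets of at most $k$ items such that

$$s_i\in F_i\quad(i\ge1),\qquad F_i\subseteq F_{i-1}\cup\{s_i\}\quad(i\ge 2).$$

Its cost $D$ in a static tree $T$ is the sum, over $i\ge 2$, of the distance in $T$ from $s_i$ to the nearest item of $F_{i-1}$. Our main result, Theorem 3.1, is that for every $T$, every strategy and every initial tree, GreedyASS costs

$$O\left(2^{\alpha(n)}(n+D)+4^{\alpha(n)}\,m\log k\right).$$

So $\log\log n$ is replaced by an inverse-Ackermann factor, and $\log k$ is paid once per search instead of once per step of a finger.

This falls short of the bound one would most like, $O(n+D+m\log k)$. In particular, for one finger and no prescribed initial tree, the bound of [16] remains better by the inverse-Ackermann factor.

Several ingredients of the proof come from earlier work.

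- The notion of a hidden item is from [4].
- Counting at a coarse resolution and then refining is the approach of [14].
- Storing the paths between fingers in double-ended lists comes from multi-finger simulations [11, 5].
- Pettie [20] introduced Davenport–Schinzel transcriptions for search trees. Forbidden-pattern arguments have since given inverse-Ackermann bounds for GreedyASS on deque, traversal and pattern-avoiding inputs [4, 6].

The inputs considered here avoid no fixed pattern. What is new is a pair of orders, built from the history of the fingers, in which the *execution* nevertheless avoids a pattern.

## 2 The geometric view and GreedyASS

In the geometric view [9], an execution is the set of points $(x,i)$ such that item $x$ is touched during the $i$th search. As in [16], $x$ is *searched* at time $i$ if $x=s_i$, and *accessed* at time $i$ if $(x,i)$ is in the set.

GreedyASS depends only on the top point of each column. Give each item $x$ a *height* $h(x)$, initially an arbitrary number that is at most $0$. At time $i$, GreedyASS accesses $s_i$ and every item $x$ that is strictly higher than all other items of the closed interval between $x$ and $s_i$. It then sets the heights of all accessed items to $i$.

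Equal initial heights give the setting of [16]. Taking $h(x)$ to be minus the depth of $x$ encodes a prescribed initial tree. By [9], an online BST realizes this process at a cost proportional to $n$ plus the number of accesses. It therefore suffices to count accesses.

## 3 Main result

### 3.1 Overview of method and notation

Fix a *reference tree* $T$, a binary tree whose leaves are the items $1,\dots,n$ in order, with $n\ge2$. Write $I_v$ for the interval of items below a node $v$, and $d(x,y)$ for the number of nodes on the path from $x$ to $y$. Fix a $k$-finger strategy, where we may assume $2\le k\le n$. Put

$$d_i=\min_{f\in F_{i-1}}d(f,s_i),\qquad D=\sum_{i=2}^m d_i,\qquad \beta=2^{\alpha(nm)}.$$

Note that $D\ge m-1$. The words *node*, *child* and *ancestor* refer to $T$ unless stated otherwise.

The following notions refer to a time $i\ge1$, when the *fingers* are the leaves in $F_i$.

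- An internal node is *active* if it has a finger below it. Leaves are never active.
- A *piece* is an inactive node whose parent is active. The intervals of the pieces partition $[1..n]$.
- An active node is *branching* if the subtrees of both its children contain a finger. Every other active node has exactly one child whose subtree has no finger. This child is its *block*, which is either left or right. Every piece is a block or a finger.
- A *tendon* is a maximal path of active nodes that are not branching. The left blocks of a tendon cover an interval, its *left side*, and the right blocks cover its *right side*. The sides and the fingers partition $[1..n]$.

Since $s_i\in F_i$, every internal node above $s_i$ is active at time $i$, and no block contains $s_i$. A set of items is *accessed* at time $i$ if one of its members is.

We count the execution at three resolutions. Let $R$ be the number of pairs consisting of a time and a side or finger accessed at that time. Let $B$ be the same count for pieces. We show:

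- in §3.3, that $R=O((m+k)\log k)$;
- in §3.4, that $B=O(n+D+\beta R)$;
- in §3.5, that the number of accesses is $O(\beta(n+D+B))$.

These are combined in §3.6.

### 3.2 Facts

An item $x$ of an interval $I$ is *left-exposed in $I$* if it is strictly higher than all items of $I$ to its left. *Right-exposed* is symmetric. An item is *exposed in $I$* if it is one of the two, and *hidden in $I$* otherwise. An item exposed in $I$ is exposed in every subinterval that contains it.

FACT 3.1. (HIDDEN ITEMS)

(a) *If $a<x<b$ lie in $I$, and $a$ and $b$ are accessed at time $i$, then $x$ is hidden in $I$ just after time $i$.*

(b) *An item hidden in $I$ stays hidden until it is next accessed, and that access is caused by a search in $I$.*

*Proof.* Part (a) holds because $a$ and $b$ then have the maximum height. For (b), a hidden item has an item of $I$ at least as high on each side. Heights never decrease, and one of these two items blocks any search outside $I$. □

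We use one result from extremal combinatorics, due to Agarwal, Sharir and Shor [1]. A sequence over $r$ symbols, with no two adjacent terms equal and no subsequence $pqpqpq$ with $p\ne q$, has length $O(r2^{\alpha(r)})$.

Two subsets of a linearly ordered set *alternate* if there are elements $e_1\prec\dots\prec e_6$ with $e_1,e_3,e_5$ in one subset and $e_2,e_4,e_6$ in the other. The next lemma is a standard translation of [1], in the manner of [13].

LEMMA 3.1. (ALTERNATION) *Let $W_1,\dots,W_r$ be nonempty subsets of a linearly ordered set of size $c$. If no two with different indices alternate, then $\sum_p|W_p|\le c+O(r2^{\alpha(r)})$.*

*Proof.* Delete the minimum of each set. Scan the $c$ elements in order, and at each one write down the indices of the sets that still contain it. Indices that have appeared before go first, starting with the one that appeared most recently.

Restrict the resulting sequence to two indices $p,q$ and consider its maximal runs. Each run starts at an element of the corresponding set. Suppose that both indices are written at some element, and that at least one of them has appeared before. Then the one written first continues the current run. So two runs can start at the same element only if they are the first two runs. In that case, replace the start of the first run by the deleted minimum of its set. Six runs would therefore make $W_p$ and $W_q$ alternate, so the sequence avoids $pqpqpq$.

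Equal adjacent terms occur only between the outputs of two different elements. Collapsing them removes at most $c$ terms, and [1] bounds what is left. □

In every application the sets will correspond to disjoint nonempty sets of accesses. Thus $r\le nm$ and $2^{\alpha(r)}\le\beta$.

### 3.3 Step I: From the fingers to the sides

LEMMA 3.2. (FEW PARTS) *Partition $[1..n]$ into $q\ge2$ intervals, called parts. During any $\ell$ consecutive searches, the number of pairs consisting of a time and a part accessed at that time is $O((q+\ell)\log q)$.*

*Proof.* Build a binary tree of height $\eta=\lceil\log_2q\rceil$ on the parts. For each of its nodes, with interval $I$, let $\varphi(I)$ be the number of parts in $I$ that contain an item exposed in $I$. These values are nonnegative, and their initial sum is at most $q(\eta+1)$.

Apply Fact 3.1. A search in $I$ raises $\varphi(I)$ by at most two, since only the leftmost and rightmost accessed items of $I$ can become exposed. A search outside $I$ does not raise $\varphi(I)$. If such a search accesses $j\ge3$ parts of $I$, then each of them held an exposed item, and the $j-2$ middle ones become entirely hidden. So $\varphi(I)$ drops by at least $j-2$.

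The parts not containing $s_i$ are covered by at most $\eta$ nodes whose intervals do not contain $s_i$. Hence the number of parts accessed at time $i$ is at most $1+2\eta$ plus the drops at these nodes. The drops over all $\ell$ searches total at most $(q+2\ell)(\eta+1)$. □

LEMMA 3.3. (SIDES) $R=O((m+k)\log k)$.

*Proof.* Cut the sequence into groups of at most $k$ consecutive searches, using $\lceil m/k\rceil$ groups. Within one group at most $2k$ leaves are ever fingers, so fewer than $2k$ nodes are ever branching. Cut $[1..n]$ at both ends of $I_v$ for each such leaf $v$, each such branching node $v$, and each child $v$ of such a branching node. This makes $O(k)$ parts.

A tendon begins at the root or at a child of a branching node, and it ends just above a branching node or a finger. Thus at every time in the group, each side and each finger is a union of parts. By Lemma 3.2, the group contributes $O(k\log k)$ to $R$. □

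### 3.4 Step II: From the sides to the pieces

Represent each tendon by a list, ordered from top to bottom, with one *record* per node.

LEMMA 3.4. (MAINTAINING THE TENDONS) *The lists can be maintained from time $1$ to time $m$ using $O(n+D)$ records and three operations: create a list of one new record, concatenate two lists, and remove the top or bottom record of a list. While a record exists, the block of its node does not change and contains no finger.*

*Proof.* At time $1$ we create at most $n$ records. To pass from $F_{i-1}$ to $F_i$, first add $s_i$ if it is new, and then delete the fingers not in $F_i$ one at a time.

*Adding $s_i$.* Let $w$ be its lowest active ancestor. The node $w$ lies on a tendon and now becomes branching. This cuts the tendon into an upper and a lower portion. The nodes strictly between $w$ and $s_i$ form a new tendon.

Consider the path to $s_i$ from the nearest old finger. It contains $w$ and the new tendon. All nodes of the old tendon have the same old fingers below them. So the path contains the whole upper portion if it reaches $w$ from above, and the whole lower portion otherwise. Remove the records of that portion and of $w$ from the corresponding end of the list. Then build fresh lists for that portion and for the new tendon. This creates at most $d_i$ records.

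*Deleting a finger $f$.* Remove all records of the tendon directly above $f$, if there is one. The lowest branching ancestor of $f$ stops being branching. Create a record for it, and concatenate it with the lists directly above and below it, where these exist. There are at most $m+k$ deletions.

In total at most $n+D+m+k=O(n+D)$ records are created. A record is removed whenever its block gains a finger or its node becomes inactive. □

After time $m$, remove all remaining records from the bottom. Every record is now either a *top record* or a *bottom record*, according to the end from which it is eventually removed.

The concatenations form an ordered forest whose leaves are the records. Let $\prec$ be the left-to-right order of these leaves. The *history* of a list is the set of all records that have been concatenated into it so far, including those since removed. The history is an interval of $\prec$, and the list consists of its surviving members in the order $\prec$. Lists are never split, so two records in one list stay together until one is removed.

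LEMMA 3.5. (PIECES) $B=O(n+D+\beta R)$.

*Proof.* Fingers contribute at most $R$. For each time and each accessed side, take the records whose blocks lie in that side and are accessed at that time. Separate them into top records and bottom records. This gives at most $2R$ nonempty sets, which fall into four families: left or right, and top or bottom. By Lemmas 3.1 and 3.4, it suffices to show that no two sets of one family alternate.

Two sets from the same time lie in different lists, and so in disjoint intervals of $\prec$. Suppose that $W$ from time $i$ and $W'$ from time $j>i$ alternate. Then there are records

$$e_1\prec g_1\prec e_2\prec g_2\prec e_3,\qquad e_1,e_2,e_3\in W,\quad g_1,g_2\in W'.$$

Both $g_1$ and $g_2$ belong to the history of the list that contains $W$ at time $i$. They still exist at time $j$, so they are in that list at time $i$.

Suppose the family consists of bottom records. Then $e_1$ and $e_2$ cannot be removed before $g_2$. So they, and all records between them, exist from time $i$ through time $j$. The smallest interval $I$ containing the blocks of $e_1$ and $e_2$ is a union of blocks of these records. It therefore receives no search during this period.

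The block of $g_1$ lies strictly between the blocks of $e_1$ and $e_2$, both of which are accessed at time $i$. By Fact 3.1, all its items are then hidden in $I$, and none can be accessed at time $j$. This contradicts $g_1\in W'$.

For top records, $e_2$ and $e_3$ cannot be removed before $g_1$, and the same argument applies to the block of $g_2$. □

### 3.5 Step III: From the pieces to the items

It remains to count accesses inside pieces. The difficulty is that a finger may spend a long time below a node and leave many exposed items behind it, while the strategy pays only once for entering that node.

To handle the initial heights, we add a time $0$. At time $0$ every internal node is declared active and every item is declared accessed, although heights keep their initial values. The pieces at time $0$ are the leaves.

#### 3.5.1 Visits and stays

A *visit* of a node is a maximal interval of times during which it is active. A *stay* of a node is a maximal interval of times during which it is a piece. Visits and stays of different nodes are regarded as distinct.

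LEMMA 3.6. *There are at most $n+D$ visits and at most $3(n+D)$ stays.*

*Proof.* Fewer than $n$ visits begin at time $0$, and none begins at time $1$. A node that becomes active at time $i\ge2$ lies on the path to $s_i$ from every finger of $F_{i-1}$, so there are at most $d_i$ such nodes. A stay of $u$ begins either with a visit of the parent of $u$ or just after a visit of $u$ ends. □

For each child $u$ of $v$, every visit of $v$ is partitioned into visits and stays of $u$. This defines an ordered tree $\mathcal V$ whose root is the single visit of the root of $T$. The children of a visit $V$ of $v$ are, in order:

1. the visits and stays of the left child of $v$ within $V$, in chronological order;
2. the visits and stays of the right child of $v$ within $V$, in chronological order.

The leaves of $\mathcal V$ are the stays. In this subsection $\prec$ denotes their left-to-right order. Write $\sigma(x,b)$ for the stay, at time $b$, of the piece containing $x$. For a visit $V$ of $v$, the stay $\sigma(x,b)$ is below $V$ in $\mathcal V$ exactly when $x\in I_v$ and $b\in V$.

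FACT 3.2. *If $\sigma(x,b)\prec\sigma(y,b')$, then $x<y$ or $b<b'$.*

*Proof.* Let the lowest common ancestor of the two stays in $\mathcal V$ be a visit of $v$. If $x$ and $y$ are below different children of $v$, then $x<y$. Otherwise the two stays descend from disjoint periods of the same child, and these are in chronological order. □

#### 3.5.2 Windows

Let $v$ be an internal node that is inactive at time $i$, and let $x$ be exposed in $I_v$ just before time $i$. By Fact 3.1(b), this covers every item of $I_v$ accessed at time $i$. The *birth* of $x$, with respect to $v$ and $i$, is the last time $b<i$ at which $v$ is active and $x$ is accessed. Time $0$ qualifies, so $b$ exists.

FACT 3.3. *The item $x$ is exposed in $I_v$ just after each of the times $b,\dots,i-1$.*

*Proof.* If $x$ were hidden after one of these times, it could become exposed again only by being accessed during a search in $I_v$. The node $v$ is active during such a search, contrary to the choice of $b$. □

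Let $V$ be the visit of $v$ containing $b$. The *color* of $x$ is $(V,\text{left})$ if $x$ is left-exposed in $I_v$ at the end of $V$. Otherwise it is $(V,\text{right})$, and $x$ is right-exposed at that moment.

For each time $i\ge1$ and each piece $v$ that is not a leaf, group the items of $I_v$ accessed at time $i$ by color. The groups are called *windows*. Every access belongs to exactly one window, except for at most $B$ accesses in pieces that are leaves.

LEMMA 3.7. (FEW WINDOWS) *There are at most $2B+3(n+D)$ windows.*

*Proof.* Fix $v$. Outside the visits of $v$, list the items exposed in $I_v$ from left to right, and count the maximal runs of equal color. The left-exposed items form a prefix of this list, with increasing heights. The remaining items have decreasing heights.

After the first visit of $v$ there are at most two runs. Consider the list after a later visit $V$. Its items that were not accessed during $V$ were in the list before $V$, with the same colors. Its items that were accessed during $V$ are higher than all the others. They are therefore consecutive in the list and form at most two runs, whose insertion splits at most one old run. So each visit raises the number of runs by at most three.

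Between visits the list only loses items, and colors do not change. A search that accesses items of $j\ge3$ runs hides the $j-2$ middle runs completely, by Fact 3.1(a). Hence the number of windows at $v$ is at most twice the number of times $v$ is an accessed piece, plus three times the number of visits of $v$. Sum over $v$ and use Lemma 3.6. □

For a window $W$, let $\widehat W$ be the set of stays $\sigma(x,b_x)$, where $x\in W$ and $b_x$ is the birth of $x$.

LEMMA 3.8. (FROM ITEMS TO STAYS) $\sum_W|W|\le2\sum_W|\widehat W|+2B$.

*Proof.* Let $W$ be a window at time $i$. Among the items of $W$ that give the same stay, call all but the leftmost and rightmost *inner*. It suffices to show that there are at most $2B$ inner items over all windows.

Let $x$ be inner, with birth $b$, and let $u$ be the piece containing $x$ at time $b$. Since $I_u$ has at least three items, $b\ge1$. Charge $x$ to the access $(x,b)$. By Fact 3.3, $x$ is exposed in $I_u$ just after time $b$. By Fact 3.1(a), it is then the leftmost or rightmost item of $I_u$ accessed at time $b$. So at most $2B$ different accesses are charged.

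We claim that none is charged twice. Suppose that $x$ again has birth $b$ in a window at a time $i'>i$, at a node $v'$. Since $v'$ is active at time $b$, it is an ancestor of $u$. Being inner, $x$ is hidden in $I_u$ just after time $i$. Its next access, at some time $j\le i'$, is therefore caused by a search in $I_u$. So $v'$ is active at time $j$, which forces $j<i'$. The birth of $x$ in the second window is then at least $j>b$, a contradiction. □

The next lemma is the heart of the proof.

LEMMA 3.9. (WINDOWS DO NOT ALTERNATE) *If $W$ and $W'$ are different windows with left colors, then $\widehat W$ and $\widehat{W'}$ do not alternate in $\prec$.*

*Proof.* Let $W$ have time $i$, node $v$ and visit $V$, and let $W'$ have time $i'\ge i$, node $v'$ and visit $V'$. The stays of $\widehat W$ are below $V$ in $\mathcal V$, and those of $\widehat{W'}$ are below $V'$.

If $i=i'$, then $v$ and $v'$ are either equal or have disjoint intervals. In both cases $V$ and $V'$ are distinct and neither is an ancestor of the other, so the sets do not alternate.

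Let $i<i'$ and suppose that they do. Then there are $x,y\in W$ and $z_1,z,z_2\in W'$ whose stays occur in the order

$$z_1,\ x,\ z,\ y,\ z_2.$$

Let $b_x,b_y,b_z$ be the births of $x,y,z$ in their respective windows. The stays below a visit form an interval of $\prec$. So the stay of $z$ is below $V$, and the stays of $x$ and $y$ are below $V'$. That is,

$$z\in I_v,\quad b_z\in V,\qquad x,y\in I_{v'},\quad b_x,b_y\in V'.$$

We show that $x<z$. Otherwise $z\le x$, and Fact 3.2 gives $b_x<b_z$. So $z$ is accessed during $V$, after the last access to $x$ in $V$. This rules out $z=x$. It also makes $z$ an item of $I_v$ that is to the left of $x$ and higher than $x$ at the end of $V$. This contradicts the left color of $x$.

The same argument, with $z,y,V'$ in place of $x,z,V$, shows that $z<y$.

Thus $x<z<y$ all lie in $I_{v'}$, and $x$ and $y$ are accessed at time $i$. By Fact 3.1(a), $z$ is hidden in $I_{v'}$ just after time $i$. But $b_z\in V$ and $V$ ends before time $i$, so $b_z<i<i'$. This contradicts Fact 3.3 for $z$, $v'$ and $i'$. □

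By symmetry, the same holds for windows with right colors. For these we use the order obtained by listing, in $\mathcal V$, the periods of right children before those of left children.

#### 3.5.3 Combining the counts

LEMMA 3.10. (ITEMS) *The number of accesses is $O(\beta(n+D+B))$.*

*Proof.* Apply Lemma 3.1 to the sets $\widehat W$, once for left colors and once for right colors. Lemma 3.9 supplies its hypothesis. The ground set has size $O(n+D)$ by Lemma 3.6, and there are $O(n+D+B)$ sets by Lemma 3.7. Hence $\sum_W|\widehat W|=O(\beta(n+D+B))$. Now apply Lemma 3.8, and add the at most $B$ accesses that belong to no window. □

### 3.6 Main result

THEOREM 3.1. *Let $T$ be a binary tree with leaves $[1..n]$, and let $2\le k\le m$. Let $F_1,\dots,F_m$ be a $k$-finger strategy for $s_1,\dots,s_m$, of cost $D$ in $T$. From any initial heights, GreedyASS executes the sequence at cost*

$$O\left(2^{\alpha(n)}(n+D)+4^{\alpha(n)}\,m\log k\right).$$

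*Proof.* Lemmas 3.3, 3.5 and 3.10 bound the number of accesses by

$$O\big(\beta(n+D)+\beta^2(m+k)\log k\big),$$

for arbitrary initial heights and an arbitrary first set $F_1$.

To remove the dependence of $\beta$ on $m$, cut the sequence into at most $1+m/n^2$ phases of at most $n^2$ searches. Apply this bound to each phase separately, after shifting all heights down so that they are at most $0$. In each phase $\beta\le2^{\alpha(n^3)}=O(2^{\alpha(n)})$. The terms $n$ sum to at most $n+m$ over the phases, and the terms $k$ sum to at most $k+m\le2m$. The conversion of [9] to a BST adds $O(n)$. □

## 4 Implications

Theorem 3.1 uses a reference tree with the items at the leaves. An ordinary BST can be turned into such a tree while increasing all distances by at most a constant factor. The construction, from [16, §4], replaces each node by two internal nodes and a leaf. Also, the positions of $k$ fingers, one of which walks to each searched item, form a $k$-finger strategy whose cost is at most the length of the walks. Throughout this section $2\le k\le m$, and the initial tree of GreedyASS is arbitrary.

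THEOREM 4.1. ($k$ LAZY FINGERS) *Let $\mathrm{LF}^k(S)$ be the least cost of executing $S$ with $k$ fingers in any static BST. Then GreedyASS costs*

$$2^{O(\alpha(n))}\left(n+m\log k+\mathrm{LF}^k(S)\right).$$

The term $m\log k$ cannot be improved. If all searches go to $k$ fixed items, then $\mathrm{LF}^k(S)=O(m)$ once the fingers are placed, while $\mathrm{OPT}(S)$ can be $\Omega(m\log k)$ [23].

For positive weights $w_1,\dots,w_n$, put

$$\delta_w(x,y)=1+\log\frac{\sum_{\min(x,y)\le z\le\max(x,y)}w_z}{\min(w_x,w_y)}.$$

THEOREM 4.2. (WEIGHTED DYNAMIC FINGERS) *For all positive weights and every $k$-finger strategy, GreedyASS costs*

$$2^{O(\alpha(n))}\left(n+m\log k+\sum_{i=2}^m\min_{f\in F_{i-1}}\delta_w(f,s_i)\right).$$

*Proof.* Fix a minimizing finger $f_i$ for each $i$. In the weighted random search tree of Seidel and Aragon [21], the expected length of the path between $x$ and $y$ is $O(\delta_w(x,y))$. So in some BST the paths from $f_i$ to $s_i$ have total length $O(\sum_i\delta_w(f_i,s_i))$. Move its items to the leaves and apply Theorem 3.1. □

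Keeping the last $k$ searched items as fingers gives a weighted form of the unified bound, restricted to a window of time.

COROLLARY 1. (WEIGHTED UNIFIED BOUND IN A WINDOW) *For all positive weights, GreedyASS costs*

$$2^{O(\alpha(n))}\left(n+m\log k+\sum_{i=2}^m\ \min_{\max(1,i-k)\le j<i}\delta_w(s_j,s_i)\right).$$

COROLLARY 2. (INTERLEAVED SCANS) *If $S$ is a permutation of $[1..n]$ that is a union of $k$ monotone subsequences, then GreedyASS costs $2^{O(\alpha(n))}\,n\log k$.*

*Proof.* Use equal weights and one finger per subsequence, starting at its first item. The steps of a subsequence of length $n_p$ have total length less than $n$. By concavity they contribute $O(n_p(1+\log(n/n_p)))$ to the sum in Theorem 4.2. These contributions total $O(n\log k)$. □

For $k$ increasing subsequences, the earlier bound for GreedyASS was $O(n\min\{k^2,k\alpha(n)\})$ [6]. Corollary 2 makes the dependence on $k$ logarithmic. Purpose-built BSTs have recently attained optimal bounds on pattern-avoiding inputs with no inverse-Ackermann loss [3, 12].

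Finally, all of these bounds hold from any state. The weights, the reference tree and $k$ may therefore be chosen afresh at any time, at an extra cost of $2^{O(\alpha(n))}(n+k\log k)$ per change.

## 5 Further work

The first question is whether the inverse-Ackermann factor can be removed. Dynamic optimality of GreedyASS would remove it for every constant $k$, by the simulation of [5]. The factor enters only through Lemma 3.1, and the bound of [1] is tight. A linear bound must therefore use more about the windows than the fact that no two alternate. Such a bound would settle the traversal conjecture for GreedyASS.

The second question is whether the window in Corollary 1 can be dropped, charging $\log(i-j+1)$ for starting from $s_j$. Apart from counting initial fingers, Steps II and III do not depend on how many fingers there are. So only Lemma 3.3 needs to be strengthened.

Lastly, allowing rotations in the reference tree at unit cost would show that GreedyASS is $2^{O(\alpha(n))}$-competitive. The present argument does not reach this, because a rotation gives a subtree a new parent and the visits no longer form a tree.
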